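\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\moy}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{\mathrm{d}}
\def\I{\mathrm{i}}
\def\Z{\mathcal{Z}}
\def\Tr{\operatorname{Tr}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}

\begin{document}

\title{Exact Lyapunov spectrum and localization length of disordered wires with non-equivalent channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $N$-channel Schr\"odinger equation with a Gaussian white noise potential of strength $T$ and an arbitrary transverse Hamiltonian $K$, so that each channel has its own threshold and may be open or evanescent. We determine all the Lyapunov exponents, at any energy and disorder strength, in the orthogonal, unitary and symplectic classes. In the unitary class they reduce to Airy functions. This extends a recent solution restricted to $K=0$ and to the unitary class. For every $K$, the inverse localization length equals $\frac T2\partial_E\ln\nu$, where $\nu$ is the integrated density of states. We also solve a family of wires with linear dispersion in which the disorder itself is anisotropic. Both solutions follow from a mapping onto a Langevin equation with a Gibbs stationary state, and require no assumption of ergodicity.
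\end{abstract}

\maketitle

\emph{Introduction.---} In a long disordered wire, the wave functions are localized~\cite{Anderson}. Their decay is governed by a set of Lyapunov exponents, the smallest of which is the inverse localization length. For one channel and a white noise potential, the exact solution goes back to Frisch, Lloyd, Halperin and Thouless~\cite{FL,Halperin,Thouless}. For several channels, the standard tool is the Dorokhov--Mello--Pereyra--Kumar (DMPK) equation~\cite{Dorokhov,MPK,Beenakker}, which assumes weak scattering and statistically equivalent channels.

The first of these assumptions has just been removed. For the Schr\"odinger equation with an invariant matrix white noise, the density of states and the sum of the exponents were found by Fyodorov and Le Doussal in the unitary class~\cite{FLD}, and by Fyodorov in the three Dyson classes~\cite{Fyodorov}. Grabsch then obtained the individual exponents in the unitary class, and related the smallest one to the density of states~\cite{Grabsch}. These solutions retain the equivalence of the channels, and Ref.~\cite{Grabsch} leaves anisotropic channels as an open problem.

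The channels of a real wire are not equivalent. Transverse confinement gives them different thresholds and velocities, and some are evanescent. The scattering rates may also depend on the pair of channels. The distribution of the eigenvectors of the transfer matrix then ceases to be uniform, and the evolution equations no longer close on the eigenvalues~\cite{MT,XKM}. Analytical work on this situation has relied on weak disorder, for two chains~\cite{KW,XKM} or for strips~\cite{SB}.

In this Letter we solve exactly two models with non-equivalent channels. The first is the Schr\"odinger equation with an arbitrary transverse Hamiltonian, at any disorder strength. The second has a linear dispersion and channel-dependent scattering rates. In both cases we normalize the wave functions in such a way that they obey a Langevin equation satisfying the fluctuation--dissipation relation. The Lyapunov exponents then become thermal averages.

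\emph{Models and main results.---} The first model is
\begin{equation}
\label{eq:Schrod}
-\psi''+[K+W(x)]\,\psi=E\psi ,\qquad \psi(x)\in\mathbb F^N ,
\end{equation}
where $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for Dyson index $\beta=1,2,4$. The transverse Hamiltonian $K$ is any constant Hermitian matrix over $\mathbb F$. Its eigenvalues $K_1\le\dots\le K_N$ are the thresholds of the channels. The potential $W$ is a Hermitian white noise with weight $\exp[-\frac1{4T}\int\Tr W^2\,\dd x]$. Throughout, $\Tr$ is the real part of the trace over $\mathbb F$, and Kramers pairs are counted once. Let $\lambda_1(L)\ge\lambda_2(L)\ge\cdots$ be the singular values of the transfer matrix of a wire of length $L$. The Lyapunov exponents are $\gamma_k=\lim_{L\to\infty}L^{-1}\ln\lambda_k(L)$, and the localization length is $1/\gamma_N$.

We prove that, for all $N$, $K$, $E$, $T>0$ and $1\le k\le N$,
\begin{equation}
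\label{eq:Main}
\gamma_k=\frac T2\,\partial_E\ln\frac{\Z_{k-1}}{\Z_k},
\end{equation}
where $\Z_0=1$ and
\begin{multline}
\label{eq:Zk}
\Z_k=\int_{\mathbb R_+^k}\dd^kh\,
\prod_{i<j}\frac{|h_i-h_j|^\beta}{(h_i+h_j)^{\beta/2}}
\prod_{i}h_i^{\frac{\beta(N-k)-1}{2}}\\
\times\moy{e^{-\frac1T\sum_{i=1}^k\left[h_i^3/12+Eh_i-h_i(U^\dagger KU)_{ii}\right]}}_U .
\end{multline}
The average is over the Haar measure of the $N\times N$ unitary matrices over $\mathbb F$. We also prove that the integrated density of states per unit length is
\begin{equation}
\label{eq:nu}
\nu(E)=N\sqrt{\frac T\pi}\,\frac{\Z_{N-1}}{\Z_N}.
\end{equation}
Consequently, whatever the subband structure and the symmetry class,
\begin{equation}
\label{eq:LocDos}
\gamma_N=\frac T2\,\partial_E\ln\nu(E).
\end{equation}
For $K=0$ and $\beta=2$, Eqs.~\eqref{eq:Main} and \eqref{eq:LocDos} are the results of Ref.~\cite{Grabsch}. For $K=0$, the density of states is that of Refs.~\cite{FLD,Fyodorov}.

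For $\beta=2$ all the integrals can be done. Take distinct thresholds (the other cases follow by continuity), and set
\begin{equation}
s_a=\frac{K_a-E}{T^{2/3}},\quad f=\Ai+\I\Bi,\quad y_a=\frac{f'(s_a)}{f(s_a)} .
\end{equation}
Let $n(s)=1/(\pi|f(s)|^2)$ and $n_a=n(s_a)=\operatorname{Im}y_a$. For $I\subset\{1,\dots,N\}$, let $P_I$ be the Pfaffian of
\begin{equation}
\label{eq:B}
B_{ab}=\frac{|y_a-y_b|^2}{s_b-s_a},\qquad a,b\in I ,
\end{equation}
where $B_{aa}=0$, and the matrix is bordered by a last column of $1$ and a last row of $-1$ when $|I|$ is odd. Then
\begin{equation}
\label{eq:Airy}
\Z_k=C_k\sum_{|I|=k}\frac{P_I}{\Delta(s_I)}
\prod_{a\in I}\frac{1}{n_a\prod_{b\notin I}(s_a-s_b)} ,
\end{equation}
with $\Delta(s_I)=\prod_{a<b\in I}(s_b-s_a)$ and $C_k=k!\,\pi^{k/2}T^{k(2N-k)/6}\prod_{j=N-k}^{N-1}j!$. For two channels, writing $f_a=f(s_a)$, this gives
\begin{subequations}
\begin{align}
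\gamma_1&=-\tfrac T2\,\partial_E\ln\left(|f_2|^2-|f_1|^2\right),\\
\gamma_1+\gamma_2&=-T\,\partial_E\ln\left|f_1f_2'-f_1'f_2\right| .
\end{align}
\end{subequations}

The second model has $N_+$ right movers ($\sigma_a=1$) and $N_-$ left movers ($\sigma_a=-1$). Their complex flux amplitudes obey the Stratonovich equation
\begin{equation}
\label{eq:Dirac}
\partial_x\phi=\I\Sigma\,[\Omega-w(x)]\,\phi ,\qquad \Sigma=\operatorname{diag}(\sigma_a).
\end{equation}
The real diagonal matrix $\Omega$ is arbitrary, and contains the energy and the velocities. The Hermitian Gaussian white noise $w$ has covariance $\moy{w_{ab}(x)w_{cd}(x')}=r_{ab}\,\delta_{ad}\delta_{bc}\,\delta(x-x')$. Thus $r_{ab}=r_{ba}\ge0$ is the scattering rate between channels $a$ and $b$. We assume that there are numbers $\kappa_a>0$ and $\alpha_a\in\mathbb R$ such that
\begin{subequations}
\label{eq:Rates}
\begin{align}
r_{ab}\,(\kappa_a+\kappa_b)&=\alpha_a+\alpha_b &&\text{if }\sigma_a\ne\sigma_b,\\
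r_{ab}\,(\kappa_a-\kappa_b)&=\alpha_b-\alpha_a &&\text{if }\sigma_a=\sigma_b .
\end{align}
\end{subequations}
The same ratios appear in Manakov's integrable rigid body~\cite{Manakov}. We prove that, for $1\le k\le\min(N_+,N_-)$,
\begin{equation}
\label{eq:Main2}
\gamma_k=\frac12\sum_a\alpha_a\frac{\partial}{\partial\kappa_a}\ln\frac{S_{k-1}}{S_k},
\end{equation}
where $S_k=\det[c_{N_--k+i-j}]_{1\le i,j\le N_+-k}$ and
\begin{equation}
\label{eq:c}
\sum_{l}c_l\,t^l=\frac{\prod_{\sigma_a=-1}(1+\kappa_at)}{\prod_{\sigma_a=1}(1-\kappa_at)} .
\end{equation}
For $N_+=N_-=N$, we have $S_N=1$ and $S_{N-1}=\sum_a\kappa_a$. The localization length is then
\begin{equation}
\label{eq:Loc2}
\frac1{\gamma_N}=\frac{2\sum_a\kappa_a}{\sum_a\alpha_a}.
\end{equation}

\emph{Lyapunov exponents from a Langevin equation.---} We begin with model~\eqref{eq:Schrod}. Let $\Psi$ be an $N\times k$ matrix of solutions, and let $Y$ be the $2N\times k$ matrix formed by $\Psi$ and $\Psi'$. The plane spanned by $Y$ is called isotropic if $\Psi^\dagger\Psi'-\Psi'^\dagger\Psi=0$, a condition which is conserved. We write $|Y|$ for the product of the $k$ singular values of $Y$. Suppose that $Y(0)$ is independent of $W$ and that its span has a density on the manifold of isotropic $k$-planes. Then (see End Matter)
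\begin{equation}
\label{eq:Volume}
\frac1L\ln|Y(L)|\longrightarrow\gamma_1+\dots+\gamma_k
\quad\text{in probability.}
\end{equation}

To find this rate, consider two $N\times k$ matrices $u$ and $v$. We set $H=uu^\dagger$ and $\mathcal E=E-K$, and let them evolve according to
\begin{subequations}
\label{eq:Langevin}
\begin{align}
u'&=v,\\
v'&=-\left(\mathcal E+\tfrac14H^2\right)u-(vu^\dagger+uv^\dagger)u+Wu .
\label{eq:LangevinV}
\end{align}
\end{subequations}
The right-hand side of~\eqref{eq:LangevinV} is a Hermitian matrix times $u$. Hence $m=u^\dagger v-v^\dagger u$ is conserved. Now define
\begin{equation}
\label{eq:R}
\Psi=uR,\qquad R'=\tfrac12u^\dagger u\,R,\qquad R(0)=1 .
\end{equation}
Since $u$ and $R$ are differentiable, no It\^o term appears in $\Psi'=(v+\frac12Hu)R$ or in
\begin{align}
\Psi''&=\left[v'+(vu^\dagger+uv^\dagger)u+\tfrac14H^2u+\tfrac12um\right]R\nonumber\\
&=(W-\mathcal E)\Psi+\tfrac12umR .
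\end{align}
On the surface $m=0$, the matrix $\Psi$ therefore solves~\eqref{eq:Schrod}, and its plane is isotropic. As $(R^\dagger R)'=\Psi^\dagger\Psi$, Eq.~\eqref{eq:R} normalizes the solutions by their Gram matrix, as in the double commutation method~\cite{GT}.

Liouville's formula for $R$ gives
\begin{equation}
\label{eq:Split}
\ln|Y(L)|=\ln\left|\binom{u}{v+\frac12Hu}(L)\right|+\frac12\int_0^L\Tr H\,\dd x .
\end{equation}
Suppose that~\eqref{eq:Langevin} has a stationary law supported on $m=0$ and $\operatorname{rank}u=k$, under which the plane has a density and $\Tr H$ has a finite mean. In that state, the first term of~\eqref{eq:Split} has a law independent of $L$. The second term, divided by $L$, converges in $L^1$ by the ergodic theorem, whether or not the state is ergodic. By~\eqref{eq:Volume} its limit is deterministic, and so equals its mean:
\begin{equation}
\label{eq:Sum}
\gamma_1+\dots+\gamma_k=\tfrac12\moy{\Tr H}.
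\end{equation}
One such stationary law is thus sufficient.

\emph{Gibbs distribution and explicit results.---} Equation~\eqref{eq:Langevin} describes a particle with energy
\begin{equation}
\label{eq:Phi}
\Phi=\Tr\left[v^\dagger v+\mathcal EH+\tfrac1{12}H^3\right]
\end{equation}
in contact with a bath at temperature $T$. Indeed, the first term of~\eqref{eq:LangevinV} is $-\frac12\nabla_u\Phi$. Together with $u'=v$, it defines a vector field $\mathcal L_0$ which conserves $\Phi$. Next, let $e$ run over a basis of the Hermitian matrices that is orthonormal for $\Tr$. Let $D_e$ be the vector field $\delta u=0$, $\delta v=eu$. Then
\begin{equation}
D_e\Phi=\Tr\left[e\,(vu^\dagger+uv^\dagger)\right],
\end{equation}
so the second term of~\eqref{eq:LangevinV} is the friction $-\sum_e(D_e\Phi)\,eu$. The noise contributes $T\sum_eD_e^2$ to the generator, which is therefore
\begin{equation}
\label{eq:Generator}
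\mathcal L=\mathcal L_0+T\sum_e \exp(\Phi/T)\,D_e\,\exp(-\Phi/T)\,D_e .
\end{equation}
The fields $\mathcal L_0$ and $D_e$ are divergence free and conserve $m$. Integration by parts then shows that $\chi(m)\,e^{-\Phi/T}$ solves the stationary Fokker--Planck equation for every smooth function $\chi$. Concentrating $\chi$ at the origin yields the stationary law
\begin{equation}
\label{eq:Gibbs}
p(u,v)\propto\delta(u^\dagger v-v^\dagger u)\,e^{-\Phi/T}.
\end{equation}
The End Matter justifies this limit and checks the conditions needed for~\eqref{eq:Sum}. The matrix $K$ enters only through the potential energy, which is why no rotation invariance is required.

For $K=0$, the weight~\eqref{eq:Gibbs} is a rewriting of those of Refs.~\cite{Fyodorov,Grabsch}, where $H$ is an auxiliary positive matrix. A gradient structure of the drift was noted in Ref.~\cite{Fyodorov} for the full Riccati matrix at complex energy.

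Let $h_1,\dots,h_k$ be the nonzero eigenvalues of $H$, and $U$ its matrix of eigenvectors. The singular value decomposition of $u$ has Jacobian
\begin{equation}
\prod_{i<j}|h_i-h_j|^\beta\prod_ih_i^{\beta(N-k+1)/2-1}.
\end{equation}
The Gaussian integral over $v$, computed in the End Matter, gives a further factor
\begin{equation}
\label{eq:vInt}
\prod_{i<j}(h_i+h_j)^{-\beta/2}\prod_ih_i^{-(\beta-1)/2}.
\end{equation}
The joint law of $(h,U)$ is thus proportional to the integrand of~\eqref{eq:Zk}. It follows that $\moy{\Tr H}=-T\partial_E\ln\Z_k$, and Eq.~\eqref{eq:Sum} proves~\eqref{eq:Main}.

\emph{Link with the density of states.---} Take $k=N$. The Riccati matrix $Z=\Psi'\Psi^{-1}$ obeys $Z'=-Z^2-\mathcal E+W$. For $\Lambda>0$, let $\theta(x)$ be the determination of $\Tr\operatorname{arccot}(Z/\Lambda)$ that is continuous through the poles of $Z$. Matrix oscillation theory~\cite{BK,BV} states that the number of Dirichlet eigenvalues below $E$ on $[0,L]$ equals $[\theta(L)-\theta(0)]/\pi$, up to an error that is bounded uniformly in $L$ and in the initial plane.

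The phase $\theta$ is locally a smooth function on the compact manifold of isotropic $N$-planes. Hence $\pi\nu$ is the stationary mean of its It\^o drift. This drift is $\Tr[\Lambda(Z^2+\mathcal E)(\Lambda^2+Z^2)^{-1}]$, plus a second-order term that is uniformly $O(\Lambda^{-2})$. The term in $\mathcal E$ is uniformly $O(\Lambda^{-1})$, so that
\begin{equation}
\label{eq:Winding}
\pi\nu=\lim_{\Lambda\to\infty}\moy{\Tr g_\Lambda(Z)},\qquad
g_\Lambda(z)=\frac{\Lambda z^2}{\Lambda^2+z^2}.
\end{equation}

We have $Z=M+H/2$, where $M=vu^{-1}$ is Hermitian because $m=0$. Given $u$, the matrix $M$ is Gaussian. In the eigenbasis of $H$, with $h_1\ge\dots\ge h_N$, its weight is
\begin{equation}
\label{eq:M}
\exp\Big[-\frac1T\sum_ih_iM_{ii}^2-\frac1T\sum_{i<j}(h_i+h_j)|M_{ij}|^2\Big].
\end{equation}
Only the entry $M_{NN}$ contributes to the limit~\eqref{eq:Winding} (see End Matter). We write it as $\xi/z$, where $z=\sqrt{h_N}$ and $\xi$ is an independent Gaussian variable of variance $T/2$.

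The density $\varrho(z)$ of $z$ is read from~\eqref{eq:Zk}, and is bounded. As $h_N\to0$, we have $h_N^{-1/2}\dd h_N=2\,\dd z$, and the interaction with the other eigenvalues tends to $\prod_{i<N}h_i^{\beta/2}$. What remains is the integrand of $\Z_{N-1}$. Since any of the $N$ eigenvalues can be the smallest, $\varrho(0^+)=2N\Z_{N-1}/\Z_N$. Finally,
\begin{align}
\moy{g_\Lambda(\xi/z)}&=\moy{|\xi|\int_0^\infty\varrho\Big(\frac{|\xi|t}{\Lambda}\Big)\frac{\dd t}{1+t^2}}\nonumber\\
&\longrightarrow\frac\pi2\,\varrho(0^+)\sqrt{\frac T\pi}.
\end{align}
This proves~\eqref{eq:nu}, and~\eqref{eq:LocDos} follows from~\eqref{eq:Main}.

\emph{Anisotropic disorder.---} We turn to model~\eqref{eq:Dirac}. Now $u$ is a complex $(N_++N_-)\times k$ matrix. With $\kappa=\operatorname{diag}(\kappa_a)$ and $\alpha=\operatorname{diag}(\alpha_a)$, we set
\begin{equation}
H=uu^\dagger,\qquad m=u^\dagger\Sigma u,\qquad \Phi=\Tr[\kappa H].
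\end{equation}
Expand the noise as $w=\sum_ee\,\eta_e(x)$, with independent real unit white noises $\eta_e$. The Hermitian matrices $e$ then satisfy $\sum_e e_{ab}\Tr[eX]=r_{ab}X_{ab}$ for every Hermitian $X$.

Let $D_e$ be the vector field $\delta u=\I\Sigma eu$, and $\mathcal L_0$ the field $\delta u=\I\Sigma\Omega u$. They are divergence free and conserve $m$. Moreover $\mathcal L_0\Phi=0$ and $D_e\Phi=\I\Tr(e\,[H,\Sigma\kappa])$. Conditions~\eqref{eq:Rates} can be written as
\begin{equation}
r_{ab}(\sigma_b\kappa_b-\sigma_a\kappa_a)=\sigma_a\sigma_b(\sigma_a\alpha_a-\sigma_b\alpha_b),
\end{equation}
and therefore
\begin{equation}
\sum_e(D_e\Phi)\,e=\I\,\Sigma\,[\Sigma\alpha,H]\,\Sigma .
\end{equation}
It follows that $\mathcal L=\mathcal L_0+\frac12\sum_e\exp(\Phi)D_e\exp(-\Phi)D_e$ is the generator of
\begin{equation}
\label{eq:Langevin2}
u'=\I\Sigma(\Omega-w)u+\tfrac12\Sigma\alpha\,u\,m-\tfrac12u\,(u^\dagger\alpha u).
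\end{equation}
As before, $\delta(m)\,e^{-\Phi}$ is stationary. This balance between noise and a double-bracket friction is known from stochastic mechanics on coadjoint orbits~\cite{ACH}.

The role of~\eqref{eq:Rates} is that, on $m=0$, the friction merely multiplies $u$ from the right. Hence $\phi=uR$ solves~\eqref{eq:Dirac} if $R'=\frac12(u^\dagger\alpha u)R$. The argument leading to~\eqref{eq:Sum} now applies with $Y=\phi$, and gives
\begin{equation}
\gamma_1+\dots+\gamma_k=\tfrac12\moy{\Tr[\alpha H]}
=-\tfrac12\sum_a\alpha_a\partial_{\kappa_a}\ln F_k ,
\end{equation}
where $F_k=\int\dd u\,\delta(m)e^{-\Phi}$ and $F_0=1$. In the End Matter we show that
\begin{equation}
\label{eq:Fk}
F_k\propto\frac{S_k}{\prod_{\sigma_a=1,\,\sigma_b=-1}(\kappa_a+\kappa_b)},
\end{equation}
up to a factor independent of $\kappa$. The denominator does not depend on $k$, so this proves~\eqref{eq:Main2}.

As an example, take $N_+=N_-=N$ and $\alpha_a=\frac12-r_0\kappa_a$. All the forward scattering rates can then be set equal to $r_0$, and the backscattering rates are $r_{ab}=(\kappa_a+\kappa_b)^{-1}-r_0$. Equation~\eqref{eq:Loc2} becomes
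\begin{equation}
\frac1{2\gamma_N+r_0}=\frac1{N^2}\sum_{\sigma_a=1,\,\sigma_b=-1}\frac1{r_{ab}+r_0}.
\end{equation}
Without forward scattering, $2\gamma_N$ is the harmonic mean of the backscattering rates. When forward scattering dominates, it approaches their arithmetic mean, as expected for well-mixed channels.

\emph{Asymptotic regimes.---} The DMPK spectrum is recovered when the channels become equivalent. In the first model, let $E\to\infty$ at fixed $K$ and $T$. The rescaling $h_i\to h_i/E$ gives $\partial_E\ln\Z_k\simeq-[2k+\beta k(2N-k-1)]/(4E)$, and hence
\begin{equation}
\gamma_k\simeq\frac{T}{4E}\,[1+\beta(N-k)],
\end{equation}
in agreement with Ref.~\cite{Beenakker}. In the second model, take all $\kappa_a$ equal, all $\alpha_a$ equal, and a common rate $r=\alpha_a/\kappa_a$. Since $S_k$ is homogeneous of degree $(N_+-k)(N_--k)$, we get $\gamma_k=\frac r2(N_++N_--2k+1)$.

A new regime appears in the first model when a channel opens. Its velocity vanishes at threshold, so perturbation theory in $T$ fails. Take $\beta=2$, distinct thresholds and $j\ge2$. Let $T\to0$ at fixed $s=(K_j-E)/T^{2/3}$. Equations~\eqref{eq:LocDos} and~\eqref{eq:Airy} give (see End Matter)
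\begin{equation}
\label{eq:Threshold}
\gamma_N=-\frac{T^{2/3}\,n'(s)}{2\sum_{a<j}\sqrt{K_j-K_a}}+O(T).
\end{equation}
At each such threshold the localization length is thus of order $T^{-2/3}$, instead of the usual weak-disorder scale $T^{-1}$. The shape $-n'(s)$ of the peak in $\gamma_N$ is Halperin's one-channel density of states. It does not depend on the numbers of open and closed channels.

\emph{Discussion and conclusion.---} We have obtained the full Lyapunov spectrum of two classes of wires with non-equivalent channels. The relation~\eqref{eq:LocDos}, found in Ref.~\cite{Grabsch} for identical channels in the unitary class, holds for any subband structure and in the three Dyson classes. The Langevin formulation explains the form of the results: the sum of the first $k$ exponents is a derivative of the free energy of $k$ normalized solutions. It also removes the need to assume that a stationary state exists or is unique.

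We have not solved the problem for a general covariance of the disorder. In model~\eqref{eq:Schrod} the channels differ through $K$, while the noise is invariant. In model~\eqref{eq:Dirac} the noise is anisotropic, but the dispersion is linear, the class is unitary, and the rates must satisfy~\eqref{eq:Rates}. For other rates, the friction that balances the noise is in general no longer a change of basis among the solutions, and a different idea seems to be needed.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}\textbf{End Matter}\end{center}

\emph{Growth of isotropic volumes.---} We prove~\eqref{eq:Volume} for both models. The transfer matrix preserves the Wronskian in the first model and the flux in the second. It thus belongs to $\mathrm{Sp}(2N,\mathbb R)$, $\mathrm U(N,N)$, $\mathrm{SO}^*(4N)$ or $\mathrm U(N_+,N_-)$. In each case the subgroup $\mathcal K$ of unitary elements is connected and acts transitively on the isotropic $k$-planes.

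The Cartan decomposition~\cite{Knapp} writes the transfer matrix as $\mathcal U\mathcal S\mathcal V$, with $\mathcal U,\mathcal V\in\mathcal K$. In a fixed orthonormal basis whose first $k$ vectors span an isotropic plane, $\mathcal S$ is diagonal, with first entries $\lambda_1,\dots,\lambda_k$. We may assume that $Y(0)$ has orthonormal columns, since this changes $\ln|Y(L)|$ by an amount independent of $L$. Then
\begin{equation}
d\big(\mathcal VY(0)\big)\le\frac{|Y(L)|}{\lambda_1\cdots\lambda_k}\le1 ,
\end{equation}
where $d$ is the product of the singular values of the top $k\times k$ block.

A power of $d$ is real analytic on the connected manifold of isotropic planes, and equals $1$ at one point. The $\mathcal K$-invariant measure of the set $\{d<\delta\}$ therefore vanishes as $\delta\to0$. The initial plane has a density and is independent of $\mathcal V$, so the probability that $d(\mathcal VY(0))<\delta$ also vanishes, uniformly in $L$. Hence $\ln|Y(L)|-\sum_{i\le k}\ln\lambda_i$ is bounded in probability, which gives~\eqref{eq:Volume}.

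\emph{The constrained Gibbs measures.---} In both models $\Phi$ has compact sublevel sets. Also $\mathcal L\Phi\le C\Tr H\le C'(\Phi+C'')$ for suitable constants, so the processes do not explode. For a non-exploding diffusion with smooth coefficients, a probability measure $\mu$ is stationary if $\int\mathcal L\varphi\,\dd\mu=0$ for all smooth compactly supported $\varphi$~\cite{EK}. This condition holds for the Gibbs weight multiplied by $\exp(-\Tr m^\dagger m/\epsilon^2)$, and it is preserved under weak limits. It remains to identify the limit $\epsilon\to0$.

In the first model, the singular value decomposition brings $u$ to the form $u_{ij}=\sqrt{h_i}\,\delta_{ij}$. The same rotations leave the Gaussian weight of $v$ unchanged. In this frame,
\begin{equation}
m_{ij}=\sqrt{h_i}\,v_{ij}-\sqrt{h_j}\,\overline{v_{ji}},\qquad i,j\le k .
\end{equation}
For $i<j$, this entry has $\beta$ real components of variance $T(h_i+h_j)/2$. For $i=j$, it has $\beta-1$ components of variance $2Th_i$. All these components are independent.

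Averaging the regulator over $v$ gives, for each component, a factor $\epsilon\,(\epsilon^2+c\,\varsigma^2)^{-1/2}$, where $\varsigma^2$ is its variance and $c>0$ is a constant. Once the power of $\epsilon$ is removed, the product increases to a multiple of~\eqref{eq:vInt} as $\epsilon\to0$. The resulting weight is integrable, since $|h_i-h_j|^\beta\le(h_i+h_j)^\beta$ and the exponent of each $h_i$ in~\eqref{eq:Zk} is at least $-1/2$. At fixed $u$, the law of $v$ converges to the Gaussian conditioned on $m=0$. This proves the weak convergence to~\eqref{eq:Gibbs}.

Under this law, $\Tr H$ has all its moments. The law has a smooth density on the manifold $\{m=0,\ \operatorname{rank}u=k\}$. The map $(u,v)\mapsto(u,v+\frac12Hu)$ identifies this manifold with an open set of isotropic frames, so the plane has a density.

In the second model, split $u$ into its right- and left-moving rows $u_\pm=U_\pm G_\pm^{1/2}$, where $U_\pm^\dagger U_\pm=1$ and $G_\pm>0$. Then $\dd u_\pm\propto(\det G_\pm)^{N_\pm-k}\dd G_\pm\dd U_\pm$ and $m=G_+-G_-$. By dominated convergence, the limit is supported on $G_+=G_-=G$, where it is proportional to $(\det G)^{N_++N_--2k}e^{-\Phi}\,\dd G\,\dd U_+\dd U_-$. Again $u$ has rank $k$, its plane has a density, and all moments are finite.

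\emph{The limit $\Lambda\to\infty$.---} Let $\tilde Z$ be the matrix $Z$ with the term $M_{NN}$ removed from its last diagonal entry. We have $g_\Lambda(0)=0$ and $|g_\Lambda'|\le1$. Weyl's inequality for eigenvalues thus gives
\begin{equation}
|\Tr g_\Lambda(Z)-g_\Lambda(M_{NN})|\le N\|\tilde Z\| .
\end{equation}
The left-hand side tends to zero pointwise. By~\eqref{eq:M}, the mean of $\|\tilde Z\|$ at fixed $H$ is at most $C(h_1+h_{N-1}^{-1/2})$, the second term being absent for $N=1$. This is integrable, because the interaction between $h_{N-1}$ and $h_N$ in~\eqref{eq:Zk} is at most $(2h_{N-1})^{\beta/2}$, and $\beta\ge1$. By dominated convergence, $\Tr g_\Lambda(Z)$ may be replaced by $g_\Lambda(M_{NN})$ in~\eqref{eq:Winding}.

\emph{Reduction to Airy functions.---} For $\beta=2$, the rescaling $h_i\to T^{1/3}h_i$ extracts a factor $T^{k(2N-k)/6}$ from $\Z_k$. The Harish-Chandra--Itzykson--Zuber formula~\cite{IZ}, with $N-k$ vanishing eigenvalues, evaluates the average of $\exp[\sum_ih_i(U^\dagger sU)_{ii}]$ as
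\begin{equation}
\frac{\det[1,s_a,\dots,s_a^{N-k-1},e^{s_ah_1},\dots,e^{s_ah_k}]}
{\Delta(s)\,\Delta(h)\prod_ih_i^{N-k}}\prod_{j=N-k}^{N-1}j!\,.
\end{equation}
Here $s=\operatorname{diag}(s_a)$ and the rows are labeled by $a$. We expand the determinant along its last $k$ columns. With $w_a(h)=h^{-1/2}e^{s_ah-h^3/12}$, each subset $I$ contributes
\begin{equation}
\frac{\int\dd^kh\,\prod_{i<j}\frac{h_j-h_i}{h_j+h_i}\,\det[w_a(h_i)]_{a\in I}}
{\Delta(s_I)\prod_{a\in I,\,b\notin I}(s_a-s_b)} .
\end{equation}

As in Ref.~\cite{Grabsch}, we use the identities of Schur and de Bruijn~\cite{dB}. The product over $i<j$ is the Pfaffian of $(h_j-h_i)/(h_j+h_i)$, bordered by ones for odd $k$. The numerator is therefore $k!$ times the Pfaffian of
\begin{equation}
A_{ab}=\int_0^\infty\!\!\int_0^\infty\frac{h'-h}{h'+h}\,w_a(h)w_b(h')\,\dd h\,\dd h' ,
\end{equation}
bordered for odd $k$ by $A_a=\int_0^\infty w_a$. It is known~\cite{DLMF} that $A_a=\pi^{3/2}|f_a|^2=\sqrt\pi/n_a$.

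To find $A_{ab}$, let $\partial=\partial_{s_a}+\partial_{s_b}$. The denominator $h'+h$ cancels under $\partial$, so that $\partial A_{ab}=A_aA_b'-A_a'A_b$. On the other hand, the Airy equation shows that $\omega=f_af_b'-f_a'f_b$ obeys $\partial\omega=(s_b-s_a)f_af_b$. Hence
\begin{equation}
\pi^3\,\partial|\omega|^2=(s_b-s_a)(A_aA_b'-A_a'A_b).
\end{equation}
Both $A_{ab}$ and $\omega$ vanish as $s_a,s_b\to-\infty$ at fixed difference. We conclude that $A_{ab}=\pi^3|\omega|^2/(s_b-s_a)=A_aA_bB_{ab}$, which proves~\eqref{eq:Airy}.

\emph{Evaluation of $F_k$.---} By continuity we may take the $\kappa_a$ distinct. We write $\delta(m)$ as a Fourier integral over a $k\times k$ Hermitian matrix with eigenvalues $\tau_i$. The Gaussian integral over $u$ then gives
\begin{equation}
F_k\propto\int_{\mathbb R^k}\dd^k\tau\,\Delta(\tau)^2\prod_{i,a}\frac1{\kappa_a+\I\sigma_a\tau_i},
\end{equation}
which converges absolutely because $2k\le N_++N_-$. Let $Q_+(z)=\prod_{\sigma_a=1}(z-\kappa_a)$ and $Q_-(z)=\prod_{\sigma_a=-1}(z+\kappa_a)$. In the rest of this paragraph, the indices $a,b$ run over right movers. Andr\'eief's identity and the residue theorem in $z=-\I\tau$ yield
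\begin{align}
F_k&\propto\det\Big[\sum_a\frac{\kappa_a^{i+j}}{Q_-(\kappa_a)Q_+'(\kappa_a)}\Big]_{0\le i,j<k}\nonumber\\
&\propto\sum_{|I|=k}\prod_{a\in I}\frac1{Q_-(\kappa_a)\prod_{b\notin I}(\kappa_b-\kappa_a)},
\end{align}
where the second line is the Cauchy--Binet formula. We multiply by $\prod_aQ_-(\kappa_a)$, which is the denominator of~\eqref{eq:Fk}. The same formula, applied to the complements of the sets $I$, turns the sum into
\begin{equation}
\pm\det\Big[\sum_a\frac{\kappa_a^{i+j}Q_-(\kappa_a)}{Q_+'(\kappa_a)}\Big]_{0\le i,j<N_+-k}.
\end{equation}
Each entry is the coefficient of $1/z$ in the expansion of $z^{i+j}Q_-/Q_+$ at infinity. By~\eqref{eq:c}, it equals $c_{i+j+N_--N_++1}$. Reversing the order of the columns gives $\pm S_k$, which proves~\eqref{eq:Fk}.

\emph{Expansion near a threshold.---} Let $P$ be the Pfaffian of the full set of channels, and $P_{\hat c}$ the one with channel $c$ removed. Equations~\eqref{eq:nu} and~\eqref{eq:Airy} give
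\begin{equation}
\label{eq:nuPf}
\nu=\frac{T^{1/3}}\pi\sum_{c=1}^N(-1)^{c-1}n_c\,\frac{P_{\hat c}}{P}.
\end{equation}
Suppose first that $n_c$ and $B_{ab}$ are replaced by $z_c$ and $(z_a-z_b)/(z_a+z_b)$. By Schur's identity, the sum becomes
\begin{equation}
\label{eq:SchurSum}
\sum_cz_c\prod_{b\ne c}\frac{z_c+z_b}{z_c-z_b}=\sum_cz_c ,
\end{equation}
where the equality follows by summing the residues of $\prod_b(z+z_b)/(z-z_b)$.

Now set $\varepsilon=T^{1/3}$, $y_j=\zeta+\I n$ and $t_a=\sqrt{|s_a|}$, which is of order $1/\varepsilon$ for $a\neq j$. The Airy asymptotics give $y_a=\I t_a+O(\varepsilon^2)$ for $a<j$. For $a>j$, they give $y_a=t_a+O(\varepsilon^2)$, with $n_a$ exponentially small. Up to errors $O(\varepsilon^2)$, the entries of~\eqref{eq:B} with $a<b$ are
\begin{equation}
B_{ab}=\begin{cases}
|t_a-t_b|/(t_a+t_b), & b<j\ \text{ or }\ a>j,\\
1, & a<j<b,\\
1-2n/t_a, & b=j,\\
1-2\zeta/t_b, & a=j .
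\end{cases}
\end{equation}
For $\zeta=0$, this is to the same accuracy the limit $\delta\to0$ of the Schur matrix with $z_a=t_a$ for $a<j$, $z_j=n$, and $z_a=\delta/t_a$ for $a>j$. For $n=0$, the same holds with $z_j=\delta/\zeta$. In particular $P$ has a nonzero limit as $\varepsilon\to0$.

The first-order corrections in $n$ and $\zeta$ are additive. By~\eqref{eq:SchurSum}, the sum in~\eqref{eq:nuPf} is therefore $\sum_{a<j}t_a+n(s)+O(\varepsilon)$. These expansions may be differentiated with respect to $s$, and $\partial_st_a=O(\varepsilon)$. Inserting the result into $\gamma_N=-\frac\varepsilon2\partial_s\ln\nu$ gives~\eqref{eq:Threshold}.

\end{document}
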